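\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Plog}{\mathcal{P}_{\mathrm{log}}(\mathbb{R})}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{Stability of the Markov--Krein Transform Under Sign-Regular Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P,Q$ be independent Dirichlet processes with concentration $c>0$. Mergny proved that the law of $\iint F\,\dd P\,\dd Q$ is a Markov--Krein transform of order $c$ for the two kernels $x+y$ on $\R^2$ and $xy$ on $\R_+^2$. We prove this for every kernel $F$ that is nondecreasing in $x$ and satisfies a sign condition on the $2\times2$ minors of $t-F$. Examples include all small smooth perturbations of the sum on a compact rectangle, the powers $(x+y)_+^p$ with $p\ge1$, and the logistic, probit and Mann--Whitney kernels. The resulting operation on base measures is stochastically increasing and $1$-Lipschitz for the Kolmogorov distance in its first argument. Under a nondegeneracy assumption, our hypothesis is also necessary for these conclusions to hold together. The proof continues a Gibbs sampler to complex parameters.
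\end{abstract}

\section{Introduction and Main Result}

We write $\mathcal P(E)$ for the probability measures on a Borel set $E\subseteq\R$, and $\Plog$ for those on $\R$ that integrate $\log(1+|x|)$. The tail of $\mu$ is $\bar\mu(t)=\mu((t,\infty))$, the open upper half-plane is $\C_+$, and $\Rightarrow$ stands for weak convergence. Arguments, logarithms and powers are the principal ones.

\begin{definition}[Markov--Krein transform]
Let $c>0$. We write $P\sim\mathsf{DP}(c\mu)$ if $P$ is a Dirichlet process with concentration $c$ and base measure $\mu$ \cite{Fer73}: for each finite Borel partition $(E_i)$, the vector $(P(E_i))_i$ has the Dirichlet law with parameters $(c\mu(E_i))_i$. For $\mu\in\Plog$, the mean $\int x\,P(\dd x)$ converges absolutely almost surely, and $\M_c\mu$ denotes its law.
\end{definition}

\begin{proposition}[Markov--Krein relation \cite{LR04}]
The map $\M_c$ is injective on $\Plog$, and
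\begin{equation}\label{eq:MK}
\int (z-y)^{-c}\,\M_c\mu(\dd y)=\exp\Big\{-c\int\log(z-x)\,\mu(\dd x)\Big\},\qquad z\in\C_+ .
\end{equation}
\end{proposition}

A \emph{kernel} is a Borel function $F:S\times T\to\R$, where $S,T\subseteq\R$ are Borel. We let $I_F$ be the smallest closed interval containing its range.

\begin{definition}[Kernel mean]
For $\mu\in\mathcal P(S)$ and $\nu\in\mathcal P(T)$, take independent $P\sim\mathsf{DP}(c\mu)$ and $Q\sim\mathsf{DP}(c\nu)$. The pair $(\mu,\nu)$ is \emph{integrable} if $\iint|F|\,\dd P\,\dd Q<\infty$ almost surely. In that case we set
\[
Y^F_{\mu,\nu}=\iint F(x,y)\,P(\dd x)\,Q(\dd y).
\]
\end{definition}

All pairs are integrable when $F$ is bounded. When $|F(x,y)|\le C(1+|x|)^p(1+|y|)^p$, finite logarithmic moments suffice. For $F=x+y$ and $F=xy$, the law of $Y^F_{\mu,\nu}$ is the classical additive, respectively multiplicative, convolution of $\M_c\mu$ and $\M_c\nu$.

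\begin{definition}[Admissible and separating kernels]
A kernel $F$ is \emph{admissible} if it is nondecreasing in $x$ and, for each fixed $t\in I_F$ and $y,y'\in T$, the minor
\[
D_t(x,x';y,y')=\det\begin{pmatrix}t-F(x,y)&t-F(x,y')\\ t-F(x',y)&t-F(x',y')\end{pmatrix}
\]
does not take both a positive and a negative value as $x<x'$ range over $S$. Its sign may depend on $t,y,y'$.

A kernel is \emph{separating} if, for all $y\ne y'$, the numbers that lie strictly between $F(x,y)$ and $F(x,y')$ for some $x$ are dense in $I_F$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $c>0$. If $F$ is admissible, the following hold.
\begin{enumerate}
\item[(i)] For every integrable pair $(\mu,\nu)$ there is a unique $F_c(\mu,\nu)\in\Plog$ such that
\[
\M_c\big(F_c(\mu,\nu)\big)=\mathsf{Law}\big(Y^F_{\mu,\nu}\big).
\]
It is supported in $I_F$.
\item[(ii)] If $(\mu,\nu)$ and $(\mu',\nu)$ are integrable, then $\rho=F_c(\mu,\nu)$ and $\rho'=F_c(\mu',\nu)$ satisfy
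\[
\sup_{t\in\R}\big(\bar\rho'(t)-\bar\rho(t)\big)\le\sup_{x\in\R}\big(\bar\mu'(x)-\bar\mu(x)\big).
\]
In particular, $F_c(\cdot,\nu)$ preserves the stochastic order and is $1$-Lipschitz for the Kolmogorov distance.
\end{enumerate}
Conversely, a separating kernel that satisfies (i) and (ii) for one value of $c$ and all finitely supported measures is admissible.
\end{theorem}

Here are three families of admissible kernels.
\begin{enumerate}
\item[(a)] $F(x,y)=h(y)+xg(y)$ with $g\ge0$. Indeed,
\[
D_t=(x'-x)\big[(t-h(y'))g(y)-(t-h(y))g(y')\big].
\]
This covers $x+y$ on $\R^2$ and $xy$ on $\R\times\R_+$.

\item[(b)] $F(x,y)=\phi(x\pm y)$, where $\phi\ge0$ is nondecreasing and log-concave, and either $\phi$ is convex, or $\phi\le1$ and $1-\phi$ is log-concave. The order on $T$ plays no role, so take the plus sign and $y<y'$. Then $D_t$ is affine in $t$, and log-concavity gives $D_0\le0$. In the first case its slope is nonpositive, and in the second $D_1\le0$. One may take for $\phi(s)$ the functions $s_+^p$ with $p\ge1$, $\log(1+e^s)$, the logistic or normal distribution function, or $\mathbf 1_{s>0}$. The last choice gives the Mann--Whitney functional $(P\otimes Q)\{x>y\}$ considered in \cite{Fer73}.

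\item[(c)] Every $F$ close enough to $x+y$ in $C^2$ on a compact rectangle. Subtracting the first row and column of the minor from the second ones, and using the mean value theorem, shows that $D_t/((x'-x)(y'-y))$ is uniformly close to $-1$.
\end{enumerate}
The kernel $\phi(x+y)$ on $\R^2$ is separating whenever $\phi$ is continuous and strictly increasing, so the converse applies to all such kernels.

The next statement describes what can happen to Part (i) outside the admissible class.

\begin{proposition}\label{prop:outside}
Let $c>0$.
\begin{enumerate}
\item[(i)] Part (i) of Thm.~\ref{thm:main} holds for $F(x,y)=f(x)\mathbf 1_{x>y}+g(y)\mathbf 1_{x\le y}$ with arbitrary Borel $f,g$. In particular it holds for $\max(x,y)$ and, by reflection, for $\min(x,y)$.
\item[(ii)] It fails for $F(x,y)=xy$ on $\R^2$, already for measures with two atoms.
\end{enumerate}
\end{proposition}

The closest earlier result is the main theorem of Mergny \cite{Mer26}, which is Part (i) of Thm.~\ref{thm:main} for $x+y$ on $\R^2$ and $xy$ on $\R_+^2$. In these cases $F_c(\mu,\nu)$ is $\mu\oplus_c\nu$ and $\mu\otimes_c\nu$, and the additive case settles the positivity conjecture for the high-temperature convolution of \cite{MP22,BCG22}. Bondesson \cite{Bon15} had proved the related closure of generalized gamma convolutions under products. The proof in \cite{Mer26} uses the factorization of the moments of a product to apply a Hadamard convolution theorem for prestarlike functions \cite{RS09}. A general kernel has no such factorization. From \cite{Mer26} we use only a weak-closure lemma.

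For finitely supported measures, $\E(z-Y^F_{\mu,\nu})^{-c}$ is a double Dirichlet average in the sense of Carlson \cite{Car71}. If all Dirichlet parameters are formally set to $-1$, it becomes a multiple of the permanent of $(z-F(x_i,y_j))_{i,j}$. Br\"and\'en, Haglund, Visontai and Wagner \cite{BHVW11} proved that this permanent is real-rooted as soon as the columns are nondecreasing. Their theorem motivated ours, and it suggests that Part (i) alone may hold for every kernel nondecreasing in $x$. We do not prove this. By the converse in Thm.~\ref{thm:main}, Parts (i) and (ii) cannot both hold in that generality.

Our method is to iterate a Gibbs sampler for the measure tilted by $(z-Y^F_{\mu,\nu})^{-c}$. This sampler is Sinkhorn's scaling iteration \cite{Sin64} with random margins. For the sum and the product, it is a randomized form of the subordination iteration of Belinschi and Bercovici \cite{BB07}. Sec.~\ref{sec:cone} finds a set of complex vectors that the iteration preserves. Sec.~\ref{sec:proof} deduces Parts (i) and (ii) for finitely supported measures, passes to general measures, and then proves the converse and Prop.~\ref{prop:outside}.

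\section{Vectors with monotone arguments}\label{sec:cone}

In this section $(a_{ij})_{i\le m,\,j\le n}$ is a nonconstant real matrix that is admissible as a kernel on $\{1,\dots,m\}\times\{1,\dots,n\}$. Its smallest and largest entries are $\alpha<\beta$, and $I=[\alpha,\beta]$. For $z\in\C_+$ put
\[
\lambda(z)=\frac{z-\beta}{z-\alpha},\qquad \theta(z)=\arg\lambda(z)\in(0,\pi).
\]
Thus $\theta$ is the Poisson integral of $\pi\mathbf 1_I$.

\begin{definition}
For $z\in\C_+$, let $\mathcal U(z)$ be the set of vectors $u=(p_ie^{-\ii\varphi_i})_{i\le m}$ with $p_i>0$ and
\[
\varphi_1\le\dots\le\varphi_m\le\varphi_1+\theta(z).
\]
\end{definition}

This set is closed in $(\C\setminus\{0\})^m$ and is preserved when the coordinates are multiplied by positive numbers. The coordinates of $u\in\mathcal U(z)$ lie in a common open half-plane whose boundary contains $0$, so $\sum_iu_i\ne0$. We define
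\[
X_j(u)=\frac{\sum_ia_{ij}u_i}{\sum_iu_i}.
\]
Since the columns are nondecreasing,
\begin{equation}\label{eq:ImX}
\Im X_j(u)=-\Big|\sum_iu_i\Big|^{-2}\sum_{i<k}(a_{kj}-a_{ij})\,\Im(u_i\bar u_k)\le0 .
\end{equation}
For $r\in(0,\infty)^n$ we may therefore set
\[
\gamma_i(z,u,r)=\sum_{j}r_j\,\frac{z-a_{ij}}{z-X_j(u)} .
\]

\begin{lemma}[Invariance]\label{lem:inv}
Let $z_0\in\C_+$, $u^0\in\mathcal U(z_0)$ and $r\in(0,\infty)^n$. Then no $\gamma_i(z_0,u^0,r)$ vanishes, and $(1/\gamma_i(z_0,u^0,r))_{i}\in\mathcal U(z_0)$.
\end{lemma}

\begin{proof}
We embed $u^0$ in a holomorphic family, use admissibility on the real line, and return to $z_0$ by the maximum principle.

\emph{Step 1: a holomorphic family.} Multiplying $u^0$ by a nonzero scalar changes nothing, so we may write $u^0_i=p_i\lambda(z_0)^{-\kappa_i}$ with $p_i>0$ and $0=\kappa_1\le\dots\le\kappa_m\le1$. For $0<\epsilon<1$ define
\[
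\psi=\frac{\lambda^{1-\epsilon}+\epsilon}{1+\epsilon\lambda^{1-\epsilon}},\qquad
u_i(z)=p_i\,\psi(z)^{-(1-\epsilon)\kappa_i-\epsilon i/m}.
\]
The function $\psi$ is continuous and nonzero on the compact set $H=\C_+\cup\R\cup\{\infty\}$. It takes values in $\C_+$ on $\C_+\cup(\alpha,\beta)$ and is positive on the rest of $H$. Hence $\sum_iu_i\neq0$ on $H$,
\begin{equation}\label{eq:strict}
\Im(u_i\bar u_k)>0\quad\text{on }\C_+\cup(\alpha,\beta)\quad\text{for }i<k,
\end{equation}
and $u$ is a positive vector elsewhere on $H$.

Put $Z_{ij}(z)=z-a_{ij}$ if column $j$ is nonconstant, and $Z_{ij}=1$ if it is constant. With $w_j=\sum_iZ_{ij}u_i/\sum_iu_i$, we have
\[
\gamma_i(z):=\gamma_i(z,u(z),r)=\sum_jr_jZ_{ij}/w_j .
\]
A constant column has $w_j=1$. A nonconstant column has $w_j=z-X_j(u)$. By \eqref{eq:ImX} and \eqref{eq:strict}, its imaginary part is positive on $\C_+\cup(\alpha,\beta)$. On the rest of $H$ we have $X_j(u)\in(\alpha,\beta)$. So no $w_j$ vanishes, and $\gamma_i$ is continuous on $H$ and holomorphic near $\C_+\cup(\alpha,\beta)$. It is positive on $\R\setminus I$, nonnegative at $\alpha$ and $\beta$, and equal to $\sum_jr_j$ at infinity.

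\emph{Step 2: two boundary inequalities.} Fix $t\in(\alpha,\beta)$ and $i<k$. We have $\gamma_k-\gamma_i=-\sum_jr_j(a_{kj}-a_{ij})/w_j$, and therefore
\begin{equation}\label{eq:b1}
\Im\gamma_k(t)\ge\Im\gamma_i(t),\quad\text{with equality only if rows $i$ and $k$ coincide.}
\end{equation}
Let $\Delta^{jl}_{ik}=Z_{ij}Z_{kl}-Z_{il}Z_{kj}$, evaluated at $t$. For fixed $j,l$, these real numbers do not take both signs as $i<k$ vary. This is admissibility if both columns are nonconstant, and follows from monotonicity otherwise. Expanding the products gives
\[
\Im(w_j\bar w_l)=\Big|\sum_iu_i\Big|^{-2}\sum_{i'<k'}\Delta^{jl}_{i'k'}\,\Im(u_{i'}\bar u_{k'}),
\qquad
\Im(\bar\gamma_i\gamma_k)=\sum_{j<l}\frac{r_jr_l}{|w_jw_l|^2}\,\Delta^{jl}_{ik}\,\Im(w_j\bar w_l).
\]
Substitute the first identity into the second. Each product $\Delta^{jl}_{ik}\Delta^{jl}_{i'k'}$ is nonnegative, so
\begin{equation}\label{eq:b2}
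\Im\big(\overline{\gamma_i(t)}\,\gamma_k(t)\big)\ge0 .
\end{equation}

\emph{Step 3: $\gamma_i$ omits $(-\infty,0]$ on $\C_+$.} Suppose that $\gamma_i(t)$ is real and negative for some $t\in(\alpha,\beta)$. Then \eqref{eq:b2} gives $\Im\gamma_k(t)\le0$ for $k>i$ and $\Im\gamma_k(t)\ge0$ for $k<i$. By \eqref{eq:b1}, all rows coincide. But then $\gamma_i=\sum_jr_j>0$, a contradiction. Thus no boundary value of $\gamma_i$ is negative.

If $\gamma_i$ is constant, it is positive. Otherwise it is an open map on $\C_+$. If it took a value in $(-\infty,0]$ there, the smallest real point of the compact set $\gamma_i(H)$ would be negative. That value would be attained in $\C_+$, which contradicts openness.

\emph{Step 4: the arguments are ordered.} By Step 3, for $i<k$ the function $\delta=\arg\gamma_k-\arg\gamma_i$ is bounded and harmonic on $\C_+$. It vanishes on $\R\setminus I$. Apart from isolated zeros of $\gamma_i\gamma_k$, it extends continuously to $(\alpha,\beta)$, where both arguments lie in $(-\pi,\pi)$. At those points \eqref{eq:b2} forces $\delta\in[0,\pi]$ or $\delta\le-\pi$. The second case would give $\arg\gamma_k<0<\arg\gamma_i$, contrary to \eqref{eq:b1}. The Poisson formula now yields $0\le\delta\le\theta$ on $\C_+$. Hence $(1/\gamma_i(z))_i\in\mathcal U(z)$.

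Finally, let $\epsilon\downarrow0$. Then $u_i\to p_i\lambda^{-\kappa_i}$, and the $\gamma_i$ converge locally uniformly on $\C_+$. The limits tend to $\sum_jr_j$ at infinity, so they have no zeros by Hurwitz's theorem. Evaluating at $z_0$ and using that $\mathcal U(z_0)$ is closed proves the lemma.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Uniqueness always follows from the injectivity of $\M_c$. For a positive vector $u$, we write $[u]=u/\sum_iu_i$. Gamma variables have unit scale.

\subsection{Auxiliary facts on Dirichlet laws}

Let $\mu_1,\dots,\mu_m>0$ have sum one, and let $\xi_i$ be independent gamma variables with shapes $c\mu_i$. For $\gamma\in(0,\infty)^m$,
\begin{equation}\label{eq:tilt}
[(\xi_i/\gamma_i)_i]\ \text{ has density }\ u\mapsto\prod_i\gamma_i^{c\mu_i}\,\Big(\sum_i\gamma_iu_i\Big)^{-c}\ \text{ with respect to }\mathsf{Dir}(c\mu).
\end{equation}
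To see this, write $\xi_i/\gamma_i=su_i$ with $u$ in the simplex, and integrate $s^{c-1}e^{-s\sum_i\gamma_iu_i}$ over $s>0$. In particular,
\begin{equation}\label{eq:prod}
\E\Big(\sum_i\gamma_iU_i\Big)^{-c}=\prod_i\gamma_i^{-c\mu_i},\qquad U\sim\mathsf{Dir}(c\mu).
\end{equation}

We also use Sethuraman's representation \cite{Set94} of $P\sim\mathsf{DP}(c\mu)$ as $\sum_{i\ge1}p_i\delta_{x_i}$. The $x_i$ are i.i.d.\ with law $\mu$. The weights are positive and independent of the $x_i$, their law depends only on $c$, and $\E\sum_{i>K}p_i=(c/(c+1))^K$.

\begin{lemma}[Weak closure {\cite[Sec.~3.1]{Mer26}}]\label{lem:closure}
If $\rho_n\in\Plog$ and $\M_c\rho_n\Rightarrow\eta\in\mathcal P(\R)$, then $\rho_n\Rightarrow\rho$ for some $\rho\in\Plog$, and $\eta=\M_c\rho$.
\end{lemma}

\subsection{Proof of Part (i) for finitely supported measures}\label{sec:finite}

Let $\mu$ have positive masses $\mu_i$ at $x_1<\dots<x_m$, and let $\nu$ have positive masses $\nu_j$ at $y_1,\dots,y_n$. The matrix $a_{ij}=F(x_i,y_j)$ is admissible. The constant case is trivial, so we use the notation of Sec.~\ref{sec:cone}. We have $Y:=Y^F_{\mu,\nu}=\sum_{i,j}a_{ij}U_iV_j$ with independent $U\sim\mathsf{Dir}(c\mu)$ and $V\sim\mathsf{Dir}(c\nu)$. For real $z>\beta$, Eq.~\eqref{eq:prod} gives
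\begin{equation}\label{eq:Phi}
\Phi(z):=\E(z-Y)^{-c}=\E\prod_j\big(z-X_j(U)\big)^{-c\nu_j}
=\E\prod_i\Big(\sum_j(z-a_{ij})V_j\Big)^{-c\mu_i}.
\end{equation}
Let $\pi_z$ be the law of $(U,V)$ tilted by $(z-Y)^{-c}/\Phi(z)$. Differentiating the middle expression, we get
\begin{equation}\label{eq:logder}
-\frac{\Phi'(z)}{c\,\Phi(z)}=\int\sum_j\frac{\nu_j}{z-X_j(u)}\,\pi_z(\dd u,\dd v).
\end{equation}

Take independent gamma variables $\xi_i^N$ and $\eta_j^N$, $N\ge1$, with shapes $c\mu_i$ and $c\nu_j$. Start from $u^0=(1,\dots,1)$ and define
\begin{equation}\label{eq:gibbs}
v_j^N=\frac{\eta_j^N}{z-X_j(u^{N-1})},\qquad
\gamma_i^N=\sum_j(z-a_{ij})v_j^N,\qquad
u_i^N=\frac{\xi_i^N}{\gamma_i^N}.
\end{equation}
For $z>\beta$, Eq.~\eqref{eq:tilt} shows that the updates of $[v^N]$ and $[u^N]$ sample the two conditional laws of $\pi_z$. So $\pi_z$ is stationary for the chain $([u^N],[v^N])$. Both conditional densities are at least $((z-\beta)/(z-\alpha))^c$ with respect to the Dirichlet laws. By Doeblin's theorem, the law of the chain converges to $\pi_z$ in total variation.

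Now fix the gamma variables and let $z$ vary. The quantities in \eqref{eq:gibbs} are real rational functions of $z$, and $\gamma_i^N=\gamma_i(z,u^{N-1},\eta^N)$. By induction, $u^N$ and $\gamma^N$ are finite positive vectors on $\R\setminus I$ and at infinity. By Lemma~\ref{lem:inv} and induction, $u^N(z)\in\mathcal U(z)$ for $z\in\C_+$. Consider
\[
G_N(z)=\sum_j\frac{\nu_j}{z-X_j(u^N(z))}.
\]
It is holomorphic off $I$, real on $\R\setminus I$, and asymptotic to $1/z$. By \eqref{eq:ImX}, its imaginary part is negative on $\C_+$. It is therefore the Cauchy transform $\int(z-x)^{-1}\rho_N(\dd x)$ of a random $\rho_N\in\mathcal P(I)$.

Let $\rho\in\mathcal P(I)$ be a subsequential limit of the mean measures $\E\rho_N$. The convergence of the chain and \eqref{eq:logder} give
\[
\int\frac{\rho(\dd x)}{z-x}=-\frac{\Phi'(z)}{c\,\Phi(z)},\qquad z>\beta .
\]
Since $z^c\Phi(z)\to1$, integration gives $\Phi(z)=\exp\{-c\int\log(z-x)\rho(\dd x)\}$. Comparing the expansion at infinity with that of \eqref{eq:MK}, we see that $Y$ and $\M_c\rho$ have the same moments. Both are supported in $I$, so $\mathsf{Law}(Y)=\M_c\rho$. \qed

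\subsection{Proof of Part (ii) for finitely supported measures}

Let $x_1<\dots<x_m$ list the union of the supports of $\mu$ and $\mu'$. Put
\[
\kappa=\sup_x\big(\bar\mu'(x)-\bar\mu(x)\big)\ge0,\qquad d_k=\sum_{i\ge k}(\mu_i'-\mu_i)\in[-1,\kappa].
\]
Let $\mathcal K$ be the set of functions $z\mapsto\int_I h(t)(t-z)^{-1}\dd t$ with $-1\le h\le\kappa$. It is stable under averaging. By weak-$*$ compactness, it is also stable under pointwise limits on $(\beta,\infty)$.

For $0<s<1$, apply the construction of Sec.~\ref{sec:finite} to $(1-s)\mu+s\mu'$, and add a superscript $s$ to the objects it defines. For $z>\beta$, differentiate the last expression in \eqref{eq:Phi} in $s$ and sum by parts. The convergence of the chain gives
\[
-\frac1c\,\partial_s\log\Phi^s(z)
=\int\sum_i(\mu'_i-\mu_i)\log\Big(\sum_j(z-a_{ij})v_j\Big)\dd\pi_z^s
=\lim_{N\to\infty}\E\sum_{k=2}^md_k\log\frac{\gamma_k^{N,s}(z)}{\gamma_{k-1}^{N,s}(z)} .
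\]
The logarithms in the last sum are holomorphic off $I$, real on $\R\setminus I$, and zero at infinity. By Lemma~\ref{lem:inv}, their imaginary parts on $\C_+$ are nonnegative and add up to at most $\pi$. So the imaginary part of the sum lies in $[-\pi,\pi\kappa]$, and Stieltjes inversion shows that the sum belongs to $\mathcal K$.

Taking expectations, integrating in $s$ and using bounded convergence, we find that $\mathcal K$ contains
\[
-\frac1c\log\frac{\Phi^1(z)}{\Phi^0(z)}=\int\log(z-x)\,(\rho'-\rho)(\dd x)=\int_I\frac{\bar\rho'(t)-\bar\rho(t)}{t-z}\,\dd t .
\]
A Cauchy transform determines its density. Hence $\bar\rho'-\bar\rho\le\kappa$ almost everywhere, and everywhere by right-continuity. \qed

\subsection{Proof of Parts (i) and (ii) for general measures}\label{sec:general}

\emph{Bounded kernels.} Keep only the first $K$ atoms in Sethuraman's representations of $P$ and $Q$. This changes $Y^F_{\mu,\nu}$ by at most $2\|F\|_\infty(c/(c+1))^K$ in $L^1$, whatever the base measures. For a bounded Lipschitz function $f$, the expectation of $f$ at the truncated sum has the form $\int H\,\dd\mu^{\otimes K}\dd\nu^{\otimes K}$, where $H$ is bounded, Borel and independent of $\mu,\nu$.

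Let $\mu_n,\nu_n$ be the empirical measures of independent samples of size $n$ from $\mu,\nu$. Then
\[
\int H\,\dd\mu_n^{\otimes K}\dd\nu_n^{\otimes K}\longrightarrow\int H\,\dd\mu^{\otimes K}\dd\nu^{\otimes K}\quad\text{in }L^2,
\]
because in the first two moments all but a fraction $O(1/n)$ of the terms involve distinct sample points. Pass to a subsequence along which this holds almost surely for all $K$ and for a countable convergence-determining family of functions $f$. For almost every sample we then have $\mathsf{Law}(Y^F_{\mu_n,\nu_n})\Rightarrow\mathsf{Law}(Y^F_{\mu,\nu})$. Lemma~\ref{lem:closure} proves (i), with $F_c(\mu_n,\nu_n)\Rightarrow F_c(\mu,\nu)$.

For (ii), approximate $\mu'$ in the same way and use the same $\nu_n$. The tails of $\mu_n$ and $\mu_n'$ converge uniformly by the Glivenko--Cantelli theorem. The inequality thus passes to the limit at common continuity points of $\bar\rho$ and $\bar\rho'$, and hence holds everywhere.

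\emph{Unbounded kernels.} Choose Borel sets $S_n\subseteq S$ and $T_n\subseteq T$ such that $F$ is bounded on $S_n\times T_n$ and $\mu(S\setminus S_n),\nu(T\setminus T_n)\le4^{-n}$ for $n\ge1$. By monotonicity, we can take $S_n=S\cap[x_n^-,x_n^+]$ with $x_n^\pm\in S$, and $T_n=\{y:|F(x_n^-,y)|+|F(x_n^+,y)|\le R_n\}$ with $R_n$ large.

The first atom of $P$ has law $\mu$ and is independent of $Q$. Integrability and Fubini's theorem therefore give $\int|F(x_0,y)|Q(\dd y)<\infty$ almost surely, for $\mu$-almost every $x_0$. Choose such an $x_0$ in $\bigcap_nS_n$, and choose $y_0\in\bigcap_nT_n$ symmetrically. Let $\sigma_n$ fix the points of $S_n$ and send all others to $x_0$. Define $\tau_n$ likewise from $T_n$ and $y_0$. Then
\[
|F(\sigma_nx,\tau_ny)|\le|F(x,y)|+|F(x_0,y)|+|F(x,y_0)|+|F(x_0,y_0)| .
\]
By the Borel--Cantelli lemma, each atom of $P$ is eventually fixed by $\sigma_n$, and each atom of $Q$ by $\tau_n$. Dominated convergence gives
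\[
\iint F(\sigma_nx,\tau_ny)\,P(\dd x)Q(\dd y)\longrightarrow Y^F_{\mu,\nu}\quad\text{almost surely.}
\]
The left side is the kernel mean for the pushforwards of $\mu$ by $\sigma_n$ and of $\nu$ by $\tau_n$, so the bounded case applies to it. Lemma~\ref{lem:closure} proves (i).

For (ii), choose $S_n$, $T_n$ and $y_0$ to work for both pairs, with a separate point $x_0$ for each. The pushforwards converge in total variation, so the inequality again passes to the limit. \qed

\subsection{Proof of the converse}

Assume (i) and (ii) for finitely supported measures. Since $F_c(\delta_x,\delta_y)=\delta_{F(x,y)}$, Part (ii) shows that $F$ is nondecreasing in $x$.

Fix $y\ne y'$. The set of $t$ at which the minors take both signs is open. As $F$ is separating, it suffices to treat a value $t$ with $F(x_0,y)<t<F(x_0,y')$ for some $x_0$, after exchanging $y,y'$ if needed. Put $p(x)=t-F(x,y)$ and $q(x)=t-F(x,y')$. We show that
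\begin{equation}\label{eq:goal}
D_t=p(x)q(x')-q(x)p(x')\le0\qquad\text{for }x<x'.
\end{equation}

Both $p$ and $q$ are nonincreasing, and $p(x_0)>0>q(x_0)$. Each point is therefore of type $+$ ($p,q>0$), of type $0$ ($p\ge0\ge q$), or of type $-$ ($p,q<0$), and the types occur in this order. If exactly one of $x,x'$ has type $0$, then \eqref{eq:goal} follows from the signs. If both do, it follows from $p(x)\ge p(x')$ and $|q(x')|\ge|q(x)|$.

Now let $x$ have type $+$ or $-$, and set $\chi(x)=0$ or $1$ accordingly. Take $\nu=\frac12(\delta_y+\delta_{y'})$ and
\[
\rho_x=F_c\big(\epsilon\delta_{x_0}+(1-\epsilon)\delta_x,\ \nu\big).
\]
Let $B=Q(\{y'\})$ and $L_x=(1-B)p(x)+Bq(x)$. There is $b_0\in(0,1)$ such that $L_{x_0}<0$ exactly when $B>b_0$. Apply \eqref{eq:MK} conditionally on $B$, and let $z$ tend to $t$ vertically. For $c\epsilon<1$, dominated convergence gives
\[
\exp\Big\{-c\int\log(z-s)\rho_x(\dd s)\Big\}\longrightarrow
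e^{-\ii\pi c(1-\epsilon)\chi(x)}\,\E\Big[|L_{x_0}|^{-c\epsilon}|L_x|^{-c(1-\epsilon)}e^{-\ii\pi c\epsilon\mathbf 1_{B>b_0}}\Big].
\]
The limit is finite and nonzero. So $\rho_x$ has no atom at $t$, and the argument of the limit is $-\pi c\bar\rho_x(t)$ modulo $2\pi$. Comparison with $F_c(\delta_x,\nu)$ through (ii) gives $|\bar\rho_x(t)-\chi(x)|\le\epsilon$, which fixes the branch for small $\epsilon$. Hence
\[
\bar\rho_x(t)=(1-\epsilon)\chi(x)+\epsilon\,\omega(x)+o(\epsilon),\qquad
\omega(x)=\frac{\E[|L_x|^{-c}\mathbf 1_{B>b_0}]}{\E|L_x|^{-c}} .
\]
By \eqref{eq:tilt}, tilting by $|L_x|^{-c}$ multiplies the odds $B/(1-B)$ by $p(x)/q(x)$. Thus $\omega(x)$ is a strictly increasing function of $p(x)/q(x)$.

For $x<x'$, Part (ii) gives $0\le\bar\rho_{x'}(t)-\bar\rho_x(t)\le1-\epsilon$. If the two points have the same type, the lower bound yields $p(x)/q(x)\le p(x')/q(x')$, and $q(x)q(x')>0$. If their types are $+$ and $-$, the upper bound yields the reverse inequality, and $q(x)q(x')<0$. In both cases \eqref{eq:goal} holds. This completes the proof of Thm.~\ref{thm:main}. \qed

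\subsection{Proof of Prop.~\ref{prop:outside}}

\emph{Part (i).} Write $Y\in\mathcal D_a$ if $Y$ has law $\M_a\rho$ for some compactly supported $\rho$. This class is invariant under translations. By Thm.~\ref{thm:main} and example (a), it is stable under multiplication by an independent nonnegative member.

We first check that $\mathcal D_a\subseteq\mathcal D_b$ for $0<b<a$, an analogue of Suffridge's inclusion for prestarlike classes \cite{Suf76}. Let $Y\in\mathcal D_a$, translated so that $0\le Y\le R$. Let $B\sim\mathsf{Beta}(b,a-b)$ be independent of $Y$. Then $B\in\mathcal D_a$, so $BY$ has law $\M_a\rho$ with $\rho$ compactly supported in $\R_+$. By \eqref{eq:MK} and \eqref{eq:prod}, for $s>0$,
\[
\exp\Big\{-a\int\log(1+sx)\rho(\dd x)\Big\}=\E(1+sBY)^{-a}=\E(1+sY)^{-b}\ge(1+sR)^{-b}.
\]
Letting $s\to\infty$ gives $a\bar\rho(0)\le b$. So $(a\rho-(a-b)\delta_0)/b$ is a probability measure. The same identity shows that its transform of order $b$ is the law of $Y$.

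Now let $\mu,\nu$ be finitely supported. We use a recursion modeled on the one for Ferrers matrices in \cite{BHVW11}. List the atoms of both measures in increasing order, with those of $\mu$ first in case of ties. Give the $k$th atom the label $w_k$, equal to the value of $f$ for an atom of $\mu$ and of $g$ for an atom of $\nu$. Then $F(x,y)$ is the label of the later of the two atoms.

Let $M_k$ and $N_k$ be the masses of $c\mu$ and $c\nu$ among the first $k$ atoms. Once both are positive, let $Y_k$ be the integral of $F$ against $P\otimes Q$ conditioned on these atoms. We claim that $Y_k\in\mathcal D_{\min(M_k,N_k)}$. The first such $Y_k$ is constant.

Suppose atom $k$ belongs to $\mu$; the other case is symmetric. The gamma representation of Dirichlet vectors gives
\[
Y_k-w_k=B\,(Y_{k-1}-w_k),\qquad B\sim\mathsf{Beta}(M_{k-1},M_k-M_{k-1}),
\]
with $B$ independent of $Y_{k-1}$. There are three cases.
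\begin{itemize}
\item If $M_k\le N_k$, write $\mathsf{Law}(Y_{k-1})=\M_{M_{k-1}}\rho$. Then $Y_k$ is distributed as the mean of $\mathsf{DP}(M_{k-1}\rho+(M_k-M_{k-1})\delta_{w_k})$.
\item If $M_{k-1}\ge N_k$, then $B\in\mathcal D_{M_k}\subseteq\mathcal D_{N_k}$, and we use stability under multiplication.
\item Otherwise, $B$ is distributed as a product of independent $\mathsf{Beta}(M_{k-1},N_k-M_{k-1})$ and $\mathsf{Beta}(N_k,M_k-N_k)$ variables. Apply the first two cases in turn.
\end{itemize}
At the last atom $M_k=N_k=c$, so $Y^F_{\mu,\nu}\in\mathcal D_c$. Its base measure is supported in $I_F$, since by Sethuraman's representation the support of a compactly supported $\rho$ lies in that of $\M_c\rho$. The approximation of Sec.~\ref{sec:general} now applies, with $S_n=\{|f|\le R_n\}$ and $T_n=\{|g|\le R_n\}$.

\emph{Part (ii).} Take $\mu=\nu=(1-p)\delta_{-1}+p\delta_2$, where $0<\kappa:=2cp<\min(1,c)$. Then $Y=Y^F_{\mu,\nu}=Y_1Y_2$, with $Y_i=3B_i-1$ and independent $B_i\sim\mathsf{Beta}(cp,c-cp)$.

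Let $A=\{Y_1<0,\ Y_2<0\}$. On $A$ we have $1-Y=3B_1+3B_2-9B_1B_2>0$, and
\[
\mathbb P(A,\ 1-Y\le s)\sim Cs^\kappa\qquad(s\downarrow0)
\]
for some $C>0$. Off $A$, the event $|1-Y|\le s\le\frac12$ forces the smaller $Y_i$ into $[\frac14,\sqrt{3/2}]$, where its density is bounded, and the larger one above $\frac12$. This event therefore has probability $O(s)$. Integration by parts gives, for some $C'>0$,
\[
\E(1+\ii\epsilon-Y)^{-c}\sim C'(\ii\epsilon)^{\kappa-c}\qquad(\epsilon\downarrow0).
\]
Suppose that $\mathsf{Law}(Y)=\M_c\rho$. Comparing moduli in \eqref{eq:MK} gives $c\rho(\{1\})=c-\kappa$. Comparing arguments gives
\[
-\pi c\big(\bar\rho(1)+\tfrac12\rho(\{1\})\big)\equiv-\tfrac\pi2(c-\kappa)\pmod{2\pi},
\]
so $c\bar\rho(1)$ is an even integer. It is at most $\kappa<1$, hence zero. This would imply $Y\le1$ almost surely, whereas $Y$ is close to $4$ with positive probability. \qed

\begin{thebibliography}{BHVW11}

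\bibitem[BB07]{BB07} S.~T. Belinschi and H.~Bercovici. A new approach to subordination results in free probability. \emph{J. Anal. Math.} 101, 2007.

\bibitem[BCG22]{BCG22} F.~Benaych-Georges, C.~Cuenca and V.~Gorin. Matrix addition and the Dunkl transform at high temperature. \emph{Comm. Math. Phys.} 394, 2022.

\bibitem[BHVW11]{BHVW11} P.~Br\"and\'en, J.~Haglund, M.~Visontai and D.~G. Wagner. Proof of the monotone column permanent conjecture. In \emph{Notions of Positivity and the Geometry of Polynomials}, Birkh\"auser, 2011.

\bibitem[Bon15]{Bon15} L.~Bondesson. A class of probability distributions that is closed with respect to addition as well as multiplication of independent random variables. \emph{J. Theoret. Probab.} 28, 2015.

\bibitem[Car71]{Car71} B.~C. Carlson. Appell functions and multiple averages. \emph{SIAM J. Math. Anal.} 2, 1971.

\bibitem[Fer73]{Fer73} T.~S. Ferguson. A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.} 1, 1973.

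\bibitem[LR04]{LR04} A.~Lijoi and E.~Regazzini. Means of a Dirichlet process and multiple hypergeometric functions. \emph{Ann. Probab.} 32, 2004.

\bibitem[Mer26]{Mer26} P.~Mergny. Stability of the Markov--Krein transform under classical convolutions. arXiv:2610.18436, 2026.

\bibitem[MP22]{MP22} P.~Mergny and M.~Potters. Rank one HCIZ at high temperature: interpolating between classical and free convolutions. \emph{SciPost Phys.} 12, 2022.

\bibitem[RS09]{RS09} S.~Ruscheweyh and L.~Salinas. Universally prestarlike functions as convolution multipliers. \emph{Math. Z.} 263, 2009.

\bibitem[Set94]{Set94} J.~Sethuraman. A constructive definition of Dirichlet priors. \emph{Statist. Sinica} 4, 1994.

\bibitem[Sin64]{Sin64} R.~Sinkhorn. A relationship between arbitrary positive matrices and doubly stochastic matrices. \emph{Ann. Math. Statist.} 35, 1964.

\bibitem[Suf76]{Suf76} T.~J. Suffridge. Starlike functions as limits of polynomials. In \emph{Advances in Complex Function Theory}, Lecture Notes in Math. 505, Springer, 1976.

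\end{thebibliography}

\end{document}
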